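# Minimax-Optimal Quantum Neural Networks for Power Flow Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much training data is needed to learn the AC power flow map of an unknown network of $n$ PQ buses that satisfies a standard solvability condition. A quantum neural network is constructed that represents this map exactly, using $O(\log n)$ qubits on average. After one hybrid quantum-classical pass over $N$ data points, its normalized mean squared error at every bus is $O\big(\log n/N+\nu\sqrt{\log n/N}+\alpha(1+\nu)\big)$. Here $\nu$ is the label noise level and $\alpha$ is the fraction of corrupted points. No classical or quantum learner improves this rate when the label noise is small or $N$ is polynomially smaller than $n$. Dense networks trained by stochastic gradient descent need $\Omega(n)$ points. Finally, predicting one bus voltage to a fixed accuracy from stored data takes $\tilde\Theta(\sqrt n)$ quantum queries but $\tilde\Theta(n)$ classical queries. All results are proved, and no experiments are reported.

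## I. Introduction

Learned surrogates for power flow (PF) analysis are attractive when line parameters are uncertain and many operating points must be examined. Their use is limited by the amount and quality of training data, and by the lack of guarantees on unseen inputs.

Kaseb et al. [1] proposed quantum neural networks (QNNs) and hybrid quantum-classical neural networks (QCNNs) to ease these limits. On a 4-bus system, their QCNN had a 52% lower testing error than a classical neural network (NN), and it remained better when the NN received four times as much data. Table I summarizes the related work. To my knowledge, none of it bounds the prediction error of a trained model for the nonlinear PF map under arbitrary load distributions, or identifies the best achievable error.

**Table I. Literature on learning for PF.**

| Work | Approach | Evidence or guarantee |
|---|---|---|
| [1] | QNN with $2n$ qubits; QCNN | Simulations, 4 and 33 buses |
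| [2] | Bayesian QNN | Simulations up to 118 buses; generic VC bound in terms of the training error |
| [3] | Data-dependent circuit, $O(\log n)$ qubits | Simulations, 14 buses |
| [4] | Admittance recovery | Sample bounds for Gaussian measurement matrices |
| [5] | Admittance recovery | Number of measurements needed for identification |
| This paper | Tree-shaped QNN with hybrid training | Matching upper and lower error bounds; quantum query separation |

A separate line of work gives strong limits on quantum speedups for solving PF with a known network through quantum linear solvers [6], [7]. It does not address learning.

The contributions of this paper are:

1. A QNN that represents the AC PF map exactly, with a training rule that provably generalizes under label noise, corrupted data, finite shots and hardware bias (Theorem 1).
2. A matching lower bound for all learners (Theorem 2). At fixed accuracy, $\Theta(\log n)$ data points are necessary and sufficient, whereas rotation-invariant learners need $\Omega(n)$ (Proposition 1).
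3. A quadratic quantum advantage in the number of accesses to the training data, tight in $n$ up to logarithms (Theorem 3).

Several tools are borrowed. The update is a complex form of exponentiated gradient [8], [9]. Ignoring the derivative of a fixed point is the idea of pseudo-linear regression [10] and Jacobian-free backpropagation [11], and implicit models with bounded row sums appear in [12]. Branching representations go back to McKean [13]. The lower bounds adapt arguments for linear models and contamination [14]–[17], and square-root quantum speedups for $\ell_1$-constrained regression are due to [18], [19]. The new points are that the nonlinear feedback in PF costs only a constant factor over linear regression, that the lower bounds are realized by physical networks, and that the speedup survives the coupling between all buses.

## II. Power Flow Analysis

As in [1], the network has one reference bus and $n$ PQ buses. Let $Y$ be the PQ block of the admittance matrix, assumed invertible. Let $v^0$ be the no-load voltage profile, assumed known and free of zeros. Without shunts and taps, all its entries equal the reference voltage.

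Bus $j$ has a known rating $b_j\ge0$ and injects $p_j+\mathrm iq_j=-b_jx_j$, where $x_j$ lies in the closed complex unit disc $\mathbb D$. Write $z^*$ for the complex conjugate, $V_i=v_i/v_i^0$, and $Z_{ij}=(Y^{-1})_{ij}/(v_i^0v_j^{0*})$. The AC PF equations are

$$V_i=1-\sum_{j=1}^n Z_{ij}b_j\,(x_j/V_j)^*. \tag{1}$$

The topology and impedances are unknown. The only further assumption is that, for a known $\xi>0$,

$$\max_i\sum_j|Z_{ij}|\,b_j\le\xi<\tfrac14 . \tag{2}$$

This is the solvability condition of Wang et al. [20]. It allows meshed networks, arbitrary R/X ratios and reverse flows. The constant $1/4$ is the collapse point of a resistive two-bus system.

Let $r<1/2$ solve $r(1-r)=\xi$, and put

$$\lambda=\frac r{1-r}<1,\qquad \kappa=1-\lambda,\qquad L=\ln(2n).$$

With $u_i=(1-V_i)/r$ and $W_{ij}=Z_{ij}b_j/\xi$, equation (1) becomes

$$u_i=W_i\cdot\varphi(x,u),\qquad \varphi_j(x,u)=\Big(\frac{(1-r)x_j}{1-ru_j}\Big)^{*}. \tag{3}$$

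Here $W_i$ is row $i$, and $a\cdot f=\sum_ja_jf_j$. By (2), $W$ belongs to the set $\mathcal W$ of complex matrices whose rows have $\ell_1$ norm at most one. For $x,u,u'\in\mathbb D^n$, the inequality $|1-ru_j|\ge1-r$ gives

$$|\varphi_j(x,u)|\le1,\qquad|\varphi_j(x,u)-\varphi_j(x,u')|\le\lambda|u_j-u_j'|. \tag{4}$$

Hence, for every $A\in\mathcal W$, the map $u\mapsto A\varphi(x,u)$ is a contraction of $\mathbb D^n$. Its unique fixed point $u^A(x)$ is continuous in $A$. The target of learning is $u=u^W$.

**Training data.** There are $N$ data points $(x^t,y^t)$. A clean point is an independent draw with $x\sim\mu$ and $y=u(x)+\eta$, where $\mu$ is any unknown distribution on $\mathbb D^n$. The noise satisfies $\mathbb E[\eta\mid x]=0$ and $|\eta_i|\le\nu$, and it may be correlated across buses.

Each point is independently *corrupted* with probability $\alpha\le1/2$. It is then replaced by an arbitrary pair, which may depend on the network and on earlier points. Inputs are projected onto $\mathbb D$ and labels onto $(1+\nu)\mathbb D$, which leaves clean points unchanged.

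The error of a predictor $\hat u$ is its worst-bus mean squared error (MSE),

$$\mathcal R=\max_i\mathbb E\,|\hat u_i(x)-u_i(x)|^2,$$

with the expectation over training and a fresh $x\sim\mu$. The worst-bus MSE of the voltage $V_i$ is $r^2\mathcal R$.

## III. Classical Neural Networks for PF Analysis

A learner is *rotation invariant* if the distribution of its prediction is unchanged when one orthogonal map of $\mathbb R^{2n}$ is applied to all training and testing inputs. Examples are ridge regression and regression with isotropic kernels. Another is any network with a dense, i.i.d. Gaussian-initialized first layer that is trained by stochastic gradient descent [16], even if later layers are quantum circuits. Training with Adam, as in [1], is not covered.

Consider the *star network*, in which each bus has rating one and is joined to the reference bus by a resistance $\xi$. Then $W=I$ and $u_j=G(x_j)$. Equation (3) gives $G(0)=0$, $G(1)=1$ and $G(-1)<0$.

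**Proposition 1.** *On the star network with clean, exact labels, there is a distribution $\mu$ for which every rotation-invariant learner has $\mathcal R\ge\frac14(1-2N/n)$.*

*Proof.* The argument follows [17]. Let $m>n/2$ be the largest power of two not exceeding $n$. Let $\mu$ be uniform on the vectors $\pm h$, where $h$ is a row of an $m\times m$ Hadamard matrix padded with zeros.

With probability at least $1-N/m$, the testing row $h$ does not occur in training. The reflection along $h$ then fixes all training inputs and exchanges $h$ with $-h$. The predictions at these two inputs therefore have the same distribution. The true values at bus 1 differ by $G(1)-G(-1)>1$, so the average squared error is at least $1/4$. ∎

## IV. Quantum Neural Networks for PF Analysis

### A. Quantum Neural Networks

Every $A\in\mathcal W$ can be written as $A_{ij}=\pi_{ij}c_{ij}$, where each $\pi_i$ is a probability vector and $|c_{ij}|\le1$. For a given input $x$, define two random procedures that call each other, always with fresh randomness.

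- **$U_i$:** draw $J\sim\pi_i$ and return $c_{iJ}F_J$.
- **$F_j$:** draw $k\ge0$ with probability $(1-r)r^k$, call $U_j$ a total of $k$ times, and return $\big(x_jU_j^{(1)}\cdots U_j^{(k)}\big)^*$.

The calls to $F$ form a tree. The distribution of its shape depends only on $r$.

**Lemma 1.** *The tree is finite almost surely, and*

$$\mathbb EU_i=u_i^A(x),\qquad \mathbb EF_j=\varphi_j(x,u^A(x)).$$

*Its number of nodes $K$ satisfies $\mathbb EK=1/\kappa$ and $\Pr(K>M)\le2(4\xi)^M$.*

*Proof.* The mean number of children is $\lambda<1$, which gives finiteness and $\mathbb EK=1/\kappa$. All returned values lie in $\mathbb D$. Put $a_i=\mathbb EU_i$. By independence,

$$\mathbb EF_j=\Big(x_j\sum_k(1-r)r^ka_j^k\Big)^*=\varphi_j(x,a).$$

Thus $a=A\varphi(x,a)$, and uniqueness gives $a=u^A(x)$.

Each ordered tree with $m$ nodes has probability $(1-r)^mr^{m-1}=\xi^m/r$. The number of such trees is the Catalan number $\mathrm{Cat}_{m-1}$, and $\sum_m\mathrm{Cat}_{m-1}4^{-m}=1/2$. Hence $\Pr(K>M)\le(4\xi)^{M+1}/(2r)\le2(4\xi)^M$. ∎

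The QNN implements these procedures. The tree shape is drawn classically. Each node receives an index register of $\lceil\log_2n\rceil$ qubits and two sign qubits in the state $|+\rangle$. One further qubit in $|+\rangle$ holds the output.

1. **Index preparation.** Starting from the root, each register is prepared in $\sum_j\sqrt{\pi_{lj}}\,|j\rangle$, controlled on the index $l$ of its parent. At the root, $l=i$.
2. **Ansatz phases and feature map.** The value $U_i$ is the product, over all nodes, of the factors $c_{lj}$ and $x_j^*$, conjugated at odd depth. Any factor $z\in\mathbb D$ is the average of $e^{\mathrm i\psi}$ over the two angles $\psi=\arg z\pm\arccos|z|$. For each factor, the gate $\mathrm{diag}(1,e^{\mathrm i\psi})$ is applied to the output qubit, controlled on $l$, $j$ and a sign qubit.
3. **Measurement.** The output qubit is measured in the $X$ or $Y$ basis.

The output qubit ends in a mixture of states $(|0\rangle+e^{\mathrm i\Psi}|1\rangle)/\sqrt2$, where $\Psi$ is the sum of the applied angles. Therefore $\langle X\rangle+\mathrm i\langle Y\rangle=\mathbb E[U_i\mid\text{shape}]$. For $F_j$, the root index is fixed to $j$ and the root factor $c$ is omitted.

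A *shot* is one $X$ run and one $Y$ run, combined into a number $\pm1\pm\mathrm i$. By Lemma 1, an ideal shot is unbiased. In particular, **the QNN with $A=W$ reproduces the AC PF map exactly**.

On imperfect hardware, shots are assumed to be independent given the circuit parameters, with means within $\beta$ of the ideal values.

### B. Hybrid Quantum-Classical Neural Networks

The QCNN stores a classical vector $\theta_i\in\mathbb C^n$ for each bus and sets

$$\pi_{ij}=\frac{\cosh|\theta_{ij}|}{\sum_l\cosh|\theta_{il}|},\qquad c_{ij}=e^{\mathrm i\arg\theta_{ij}}\tanh|\theta_{ij}|. \tag{5}$$

Denote the resulting row $(\pi_{ij}c_{ij})_j$ by $w(\theta_i)$. Training starts from $\theta_i^1=0$. At step $t$, let $A^t\in\mathcal W$ have rows $w(\theta_i^t)$. At the input $x^t$, let $\hat U_i$ be the average of $S$ shots of $U_i$, and let $\hat F_j$ be one further shot of $F_j$. With learning rate $\gamma$, the update is

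$$\theta_{ij}^{t+1}=\theta_{ij}^t-\gamma\,(\hat U_i-y_i^t)\,\hat F_j^{\,*}. \tag{6}$$

Neither backpropagation nor the parameter shift rule is needed. The trained predictor is $\hat u=\frac1N\sum_tu^{A^t}$.

In *exact mode*, $\hat U_i$ and $\hat F_j$ are replaced by their ideal means, which fixed-point iteration also provides. This corresponds to $S=\infty$ and $\beta=0$.

The analysis uses the following regret bound, in which $\langle g,a\rangle=\mathrm{Re}\sum_jg_j^*a_j$.

**Lemma 2.** *Let $\theta^1=0$ and $\theta^{t+1}=\theta^t-\gamma g^t$, for arbitrary $g^t\in\mathbb C^n$. Whenever $\|a\|_1\le1$,*

$$\sum_{t=1}^N\langle g^t,w(\theta^t)-a\rangle\le\frac L\gamma+\frac\gamma2\sum_{t=1}^N\|g^t\|_\infty^2 .$$

*Proof.* The function $\Phi(\theta)=\ln\sum_j\cosh|\theta_j|$ has gradient $w(\theta)$. The Hessian of $\cosh|z|$ on $\mathbb R^2$ has eigenvalues $\cosh|z|$ and $\sinh|z|/|z|\le\cosh|z|$. Hence the second derivative of $\Phi$ in a direction $g$ is at most $\|g\|_\infty^2$, and

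$$\Phi(\theta^{t+1})\le\Phi(\theta^t)-\gamma\langle g^t,w(\theta^t)\rangle+\tfrac{\gamma^2}2\|g^t\|_\infty^2 .$$

Sum over $t$. Then use $\Phi(0)=\ln n$ and $\Phi(\theta^{N+1})\ge\|\theta^{N+1}\|_\infty-\ln2\ge-\gamma\sum_t\langle g^t,a\rangle-\ln 2$. ∎

## V. Results

### A. Model Performance

The five criteria of [1] are considered in turn.

#### 1) Generalization ability

**Theorem 1.** *The following bounds hold for every network satisfying (2) and every $\mu$.*

*(a) In exact mode with $\alpha=0$ and $\gamma=\kappa/\big(1+\kappa\nu\sqrt{N/(2L)}\big)$,*

$$\mathcal R\le\frac{2L}{\kappa^2N}+\frac\nu\kappa\sqrt{\frac{2L}N}. \tag{7}$$

*(b) In general, with $\tau^2=\nu^2+2/S$ and $\gamma=\min\{\kappa/4,\ \tau^{-1}\sqrt{L/N}\}$,*

$$\mathcal R\le\frac{32L}{\kappa^2N}+\frac{20\tau}\kappa\sqrt{\frac LN}+\frac{\alpha(108+24\nu)}\kappa+\frac{74\beta^2}{\kappa^2}. \tag{8}$$

*Proof.* Write $e=u^{A^t}(x)-u(x)$. Let $\|\cdot\|$ be the root mean square over a uniform step $t$, the training randomness and an independent $x\sim\mu$. Put $\mathcal E=\max_j\|e_j\|^2$, and fix a bus $i$ attaining the maximum. By convexity, $\mathcal R\le\mathcal E$.

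Let $f=\varphi(x,u^{A^t}(x))$ be the model's own features, and let $\Delta=(A_i^t-W_i)\cdot f$. Both the model and the network satisfy a fixed-point equation of the form (3). Therefore

$$\Delta=e_i-W_i\cdot\big(f-\varphi(x,u(x))\big).$$

By (4),

$$|\Delta-e_i|\le\lambda d,\qquad d=\sum_j|W_{ij}||e_j|.$$

Since $W$ is not random, Minkowski's inequality gives $\|d\|\le\sqrt{\mathcal E}$. The Cauchy–Schwarz inequality then yields

$$\mathbb E\,\mathrm{Re}(e_i^*\Delta)\ge\mathcal E-\lambda\mathcal E=\kappa\mathcal E,\qquad\|\Delta\|\le2\sqrt{\mathcal E}. \tag{9}$$

Apply Lemma 2 to row $i$, with $a=W_i$, $g^t=\rho\hat F^*$ and $\rho=\hat U_i-y_i^t$. Note that

$$\langle g^t,A_i^t-W_i\rangle=\mathrm{Re}\big[\rho^*(A_i^t-W_i)\cdot\hat F\big].$$

(a) Here $\hat F=f$ and $\rho=e_i-\eta_i$. Taking expectations in Lemma 2 and using (9) gives

$$\kappa\mathcal E\le\frac L{\gamma N}+\frac\gamma2(\mathcal E+\nu^2).$$

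With $z=\kappa\nu\sqrt{N/(2L)}$ and $\gamma=\kappa/(1+z)$, this rearranges to

$$\mathcal E\le\frac{2L}{\kappa^2N}\cdot\frac{1+2z+2z^2}{1+2z}\le\frac{2L}{\kappa^2N}(1+z),$$

which is (7).

(b) On a clean step, condition on the past and on $x^t$. Then $\rho$ and $\hat F$ are independent. The mean of $\rho$ is within $\beta$ of $e_i$, and its variance is at most $\tau^2$. The mean of $(A_i^t-W_i)\cdot\hat F$ is within $2\beta$ of $\Delta$. Also, $\|\hat F\|_\infty^2\le2$. Averaging over clean steps and using (9),

$$\mathbb E\langle g^t,A_i^t-W_i\rangle\ge\kappa\mathcal E-4\beta\sqrt{\mathcal E}-2\beta^2,\qquad \tfrac12\mathbb E\|g^t\|_\infty^2\le2\mathcal E+2\beta^2+\tau^2 .$$

On a corrupted step, $|\rho|\le B:=3+\nu$. The inner product is then at least $-3B$, and $\frac12\|g^t\|_\infty^2\le B^2$. Lemma 2 gives

$$(1-\alpha)\Big[\kappa\mathcal E-4\beta\sqrt{\mathcal E}-2\beta^2-\gamma(2\mathcal E+2\beta^2+\tau^2)\Big]\le\frac L{\gamma N}+\alpha(3B+\gamma B^2).$$

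Now use $4\beta\sqrt{\mathcal E}\le\kappa\mathcal E/4+16\beta^2/\kappa$. The choice of $\gamma$ also gives

$$2\gamma\le\frac\kappa2,\qquad \gamma B^2\le\frac92+2\gamma\tau^2,\qquad\gamma\tau^2\le\tau\sqrt{\frac LN},\qquad\frac L{\gamma N}\le\frac{4L}{\kappa N}+\tau\sqrt{\frac LN}.$$

It follows that

$$(1-\alpha)\Big[\frac{\kappa\mathcal E}4-\frac{37\beta^2}{2\kappa}\Big]\le\frac{4L}{\kappa N}+\frac52\tau\sqrt{\frac LN}+\alpha\Big(\frac{27}2+3\nu\Big).$$

Since $1-\alpha\ge1/2$, this is (8). ∎

As an example, take $\xi=0.16$, which allows voltage deviations of up to 20%, and clean, exact labels. For 32 PQ buses and 128 data points, (7) bounds the voltage MSE at every bus by $4.7\times10^{-3}$. For one million buses, 447 points give the same guarantee.

#### 2) Robustness

Bound (8) is linear in $\alpha$, even when both inputs and labels are corrupted adversarially. The learning rate does not depend on $\alpha$. Zero-mean label noise slows convergence but leaves no error floor. The next theorem shows that the floor $\alpha(1+\nu)$ is unavoidable.

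#### 3) Training dataset size

Let $\mathcal R^\star$ be the smallest worst-case error achievable by any classical or quantum learner. The worst case is over the networks, distributions, noise and corruptions of Section II.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for $n\ge4$,*

$$\mathcal R^\star\ge c\min\{1,\ L/N+\alpha(1+\nu)\}. \tag{10}$$

*If $N\le(n-1)/16$, then also*

$$\mathcal R^\star\ge c\min\big\{1,\ \nu\sqrt{\ln(n/N)/N}\big\}. \tag{11}$$

*Consequently, fix $\xi<1/4$ and $\omega<1$. If $\nu^2\le L/N$ or $N\le n^\omega$, then*

$$\mathcal R^\star\asymp\min\Big\{1,\ \frac{\ln n}N+\nu\sqrt{\frac{\ln n}N}+\alpha(1+\nu)\Big\},$$

*with constants depending only on $\xi$ and $\omega$. The QCNN in exact mode attains this rate.*

*Proof.* A quantum learner with classical data is a randomized map from data to predictions. By convexity, it suffices to consider deterministic predictors with values in $\mathbb D$.

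*Networks.* Take the star network on $m=n-1$ buses. Add bus $n$ with rating zero, joined by equal resistances to buses $J_1,\dots,J_k$. All entries of $Z$ are nonnegative. Unit currents at the $m$ loaded buses produce the drop $\xi$ at every bus, so (2) holds.

All inputs below lie in $\{0,1\}^m$, with $x_n=0$. For $k=1$, the added line carries no current, and

$$u_j=x_j\quad(j\le m),\qquad u_n=\frac1k\sum_{l=1}^kx_{J_l}. \tag{12}$$

For $k>1$, (12) holds in the limit of large added resistances. That case is used only with a continuous noise density at every bus. The law of the data then converges in total variation. Since the loss is bounded, a lower bound for (12) also holds for the supremum over finite resistances.

Noise, when used, is real and independent across buses, with density

$$p_\nu(z)=\nu^{-1}\cos^2\big(\pi z/(2\nu)\big),\qquad|z|\le\nu.$$

*The term $L/N$.* Let $k=1$, let $J=J_1$ be uniform, and use no noise. With probability $p=\min\{1,\log_2(m-1)/(2N)\}$, the input is *active*, meaning uniform on $\{0,1\}^m$. Otherwise it is zero.

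Given the data, $J$ is uniform on the set $\mathcal C$ of buses whose training inputs agree with the labels at bus $n$. The smallest expected error on an active testing input is therefore $\frac14(1-1/|\mathcal C|)$.

By Markov's inequality, with probability at least $1/2$ there are at most $\log_2(m-1)$ active training points. In that case, $|\mathcal C|\ge2$ with probability at least $1-1/e>1/2$. Hence $\mathcal R^\star\ge p/32$.

*The term $\alpha(1+\nu)$.* Let $k=1$, and compare $J=1$ with $J=2$. The input is the first unit vector with probability $p=\min\{1,\alpha\max(1,\nu)\}$ and zero otherwise. Use noise only if $\nu>1$.

A unit shift moves $p_\nu$ by at most $1/\nu$ in total variation, since $p_\nu$ is unimodal with maximum $1/\nu$. The two laws $P_1,P_2$ of a clean point are thus at distance $t\le\alpha$. As in [15], choose the corruption laws by

$$\alpha Q_a=(1-\alpha)(P_{3-a}-P_a)_++\big(\alpha-(1-\alpha)t\big)P_1,\qquad a=1,2.$$

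The two mixtures $(1-\alpha)P_a+\alpha Q_a$ coincide. The two targets differ by one on an input of probability $p$, so $\mathcal R^\star\ge p/4$. This completes (10).

*The noise term.* Let $\nu>0$, and put

$$m_0=\lfloor m/N\rfloor\ge16,\qquad\ell=\ln m_0,\qquad k=\big\lceil\nu^{-1}\sqrt{10N/\ell}\,\big\rceil.$$

If $k>N$, then $\nu\sqrt{\ell/N}<\sqrt{10}/N$, and (11) follows from (10). Otherwise, choose $k$ disjoint blocks of $m_0$ buses, and draw $J_l$ uniformly and independently from block $l$. Let $x$ be uniform on $\{0,1\}^m$.

Given $x$ and the other indices, $J_l$ affects only the label at bus $n$. That label has one of two densities $P_0,P_1$, which differ by a shift of $1/k$. For $\bar P=(P_0+P_1)/2$ and $a\in\{0,1\}$,

$$\mathrm{KL}(P_a\|\bar P)\le\int\frac{(P_0-P_1)^2}{2(P_0+P_1)}\le\int\big(\sqrt{P_0}-\sqrt{P_1}\big)^2\le\frac1{k^2}\int\big((\sqrt{p_\nu})'\big)^2=\frac{\pi^2}{4\nu^2k^2}.$$

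The conditional mutual information between $J_l$ and the data is therefore at most $N\pi^2/(4\nu^2k^2)\le\ell/4$. By Fano's inequality, any estimate of $J_l$ fails with probability at least $1-1/4-(\ln2)/\ell\ge1/2$.

The functions $2x_j-1$ are orthonormal. The coefficient of $u_n$ on such a function is $1/(2k)$ if $j\in\{J_1,\dots,J_k\}$, and zero otherwise. Estimate $J_l$ by the index in block $l$ at which $\mathrm{Re}\,\hat u_n$ has its largest coefficient. Each failure contributes at least $1/(8k^2)$ to the squared error. Hence $\mathcal R^\star\ge1/(16k)$, which gives (11).

*The matching rate.* The upper bound is (8) with $S=\infty$ and $\beta=0$, together with $\mathcal R\le4$. If $\nu^2\le L/N$, the noise term is at most $L/N$, and (10) suffices. If $N\le n^\omega$, then $\ln(n/N)\ge(1-\omega)\ln n$, and (11) applies for large $n$. For bounded $n$, (10) is already a constant. ∎

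With clean, exact labels, $\Theta(\varepsilon^{-2}\log n)$ points are thus necessary and sufficient for $\mathcal R\le\varepsilon^2$, for all small $\varepsilon$. By Proposition 1, the saving over rotation-invariant learners is exponential in the worst case.

#### 4) Training error

The proof of Theorem 1 bounds $\mathcal E$. This is also the average error on the clean training inputs, measured against the true voltages just before each update. That part of the proof does not need independent inputs. The same bounds on the training error therefore hold for any load sequence, including time series and extreme conditions chosen in response to the current model.

#### 5) Training process stability

Every iterate lies in $\mathcal W$, so it defines a unique solution with $|V_i-1|\le r$ for every input. At each bus, the squared error along the run lies in $[0,4]$. Its mean is at most $\mathcal E$, and its standard deviation is therefore at most $2\sqrt{\mathcal E}$. These guarantees hold from the zero initialization with an explicit learning rate, although the model is nonlinear in its parameters.

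### B. Sensitivity Analysis for QNN

*1) Number of shots.* Shot noise enters (8) in the same way as label noise. Even $S=1$ gives an error that vanishes as $N$ grows, provided $\alpha=\beta=0$. The rate of exact mode is retained once $S\ge2/\max\{\nu^2,L/N\}$. At prediction time, averaging $S'$ shots, each with a uniformly drawn step $t$, gives an error of at most $2\mathcal R+2\beta^2+2/S'$.

*2) Hardware noise.* A bias $\beta$ per shot costs $O(\beta^2)$ and does not accumulate during training.

*3) Number of qubits.* A circuit uses $1+(\lceil\log_2n\rceil+2)/\kappa$ qubits on average. Replacing trees of more than $M$ nodes by random outcomes caps the width and adds at most $2(4\xi)^M$ to $\beta$. The gate count is not logarithmic: without quantum memory, the controlled operations use a number of gates polynomial in $n$.

### C. Power Flow Analysis with Quantum Access to the Data

Suppose that the dataset is stored as a table. One query returns one exact entry $(x_j^t,y_j^t)$, and a quantum learner may query in superposition. The task is to predict $u_i(x)$ for one given bus $i$ and a fresh input $x$. The notation $\tilde O$ hides logarithmic factors in $n/\varepsilon$.

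**Theorem 3.** *Fix $\xi<1/4$.*

*(a) Let $\varepsilon\le1/2$, $\nu\le\varepsilon$ and $\alpha\le\varepsilon^2$. From $N=\lceil\varepsilon^{-2}\ln(2n/\varepsilon)\rceil$ data points, a quantum learner achieves MSE $O(\varepsilon^2)$ with $\tilde O(\sqrt n\,\varepsilon^{-8})$ queries.*

*(b) Let $n\ge6$. To achieve MSE at most $1/10$, a classical learner needs at least $(n-1)/10$ queries, and a quantum learner needs at least $\sqrt{n-1}/20$. This holds for every $N$, for radial networks with clean, exact labels, and even if $x$ can be read for free.*

A classical learner can read the whole table with $nN$ queries. At any small fixed accuracy, the query complexities are therefore $\tilde\Theta(\sqrt n)$ and $\tilde\Theta(n)$.

*Proof of (a).* The rows are first decoupled by computing features from labels, an idea also used in [21]. Only the rows visited by the trees of Lemma 1 are then trained.

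*Training one row.* Let $\tilde y^t$ be the entrywise projection of $y^t$ onto $\mathbb D$, and put $f^t=\varphi(x^t,\tilde y^t)$. For row $j$, write $w^t=w(\theta_j^t)$.

Estimate $w^t\cdot f^t$ by averaging $S$ samples $c_{jJ}f_J^t$ with $J\sim\pi_j$, and call the sampling error $\zeta^t$. Starting from zero, update

$$\theta_j^{t+1}=\theta_j^t-\rho^t(f^t)^*,\qquad\rho^t=w^t\cdot f^t+\zeta^t-\tilde y_j^t .$$

Set $\bar A_j=\frac1N\sum_tw^t$. For the analysis, suppose that all rows are trained, with independent sampling.

Let $\delta=\varepsilon^2/(nN)$, so that $\ln(1/\delta)=O(\varepsilon^2N)$. Choose $S=O(\varepsilon^{-2}\ln(1/\delta))$ so that each bound $|\zeta^t|\le\varepsilon$ fails with probability at most $\delta$, by Hoeffding's inequality. By Chernoff's bound, the number $N_c$ of corrupted points is at most $2\alpha N+\ln(1/\delta)$, except with probability $\delta$. Assume that all these bounds hold.

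Put $\Delta^t=(w^t-W_j)\cdot f^t$. Lemma 2 with $\gamma=1$, together with the identity $2\,\mathrm{Re}(\rho^*\Delta)-|\rho|^2=|\Delta|^2-|\rho-\Delta|^2$, gives

$$\sum_t|\Delta^t|^2\le2L+\sum_t|\rho^t-\Delta^t|^2 .$$

Here $\rho^t-\Delta^t=\zeta^t+W_j\cdot f^t-\tilde y_j^t$. Its modulus is at most $3\varepsilon$ on clean steps, by (4), and at most $3$ otherwise. Hence $\sum_t|\Delta^t|^2=O(\varepsilon^2N)$.

Define $E^t(x)=(w^t-W_j)\cdot\varphi(x,u(x))$. On clean steps, $|E^t(x^t)-\Delta^t|\le2\varepsilon$. Let $X_t=|E^t(x^t)|^2/4$ on clean steps, and $X_t=0$ otherwise. Then $X_t\in[0,1]$ and $\sum_tX_t=O(\varepsilon^2N)$.

The conditional mean of $X_t$ given the past is $\bar X_t=\frac{1-\alpha}4\|E^t\|_\mu^2$, where $\|\cdot\|_\mu$ is the $L^2(\mu)$ norm. Since $\mathbb E[e^{-X_t}\mid\text{past}]\le e^{-\bar X_t/2}$, Markov's inequality gives

$$\sum_t\bar X_t\le2\sum_tX_t+2\ln(1/\delta),$$

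except with probability $\delta$. By convexity and a union bound, with probability at least $1-3\varepsilon^2$,

$$\max_j\big\|(\bar A_j-W_j)\cdot\varphi(x,u(x))\big\|_\mu=O(\varepsilon). \tag{13}$$

Subtract the fixed-point equations for $\bar A$ and $W$. Then (4) and (13) give

$$\max_j\|u_j^{\bar A}-u_j\|_\mu\le O(\varepsilon)+\lambda\max_j\|u_j^{\bar A}-u_j\|_\mu .$$

Thus $u^{\bar A}$ has MSE $O(\varepsilon^2)$ at every bus. The exceptional event also contributes $O(\varepsilon^2)$, since errors are bounded by two.

*Training on demand.* Estimate $u_i^{\bar A}(x)$ by averaging $\lceil\varepsilon^{-2}\rceil$ calls to $U_i$. To sample from a row $\bar A_j$, draw $t$ uniformly and use (5) with $\theta_j^t$. The proof of Lemma 1 applies unchanged.

Return zero for trees with more than $M=O(\log(1/\varepsilon))$ nodes, where $2(4\xi)^M\le\varepsilon$. Sampling and truncation add $O(\varepsilon^2)$ to the MSE.

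At most $\tilde O(\varepsilon^{-2})$ rows are visited. Each row is trained on its first visit, and its $N$ residuals $\rho^t$ are stored. No row's training uses another row's parameters, so the output has the same distribution as if all rows had been trained in advance.

*Cost.* From the stored residuals, $\theta_{jl}^t=-\sum_{s<t}\rho^s(f_l^s)^*$ is computed in superposition over $l$ with $O(N)$ queries. Quantum maximum finding [22] locates $\max_l|\theta_{jl}^t|$ with $O(\sqrt n)$ such evaluations and constant success probability.

Rejection sampling from the uniform distribution then produces $\pi_j$ with acceptance probability at least $1/n$. Amplitude amplification [23] makes this probability constant with $O(\sqrt n)$ evaluations, and it preserves the accepted distribution. Logarithmically many repetitions reduce the total failure probability of all calls to $\varepsilon^2$.

One sample therefore costs $\tilde O(\sqrt nN)$ queries. One row costs $NS$ samples, or $\tilde O(\sqrt n\,\varepsilon^{-6})$ queries. The total is $\tilde O(\sqrt n\,\varepsilon^{-8})$.

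*Proof of (b).* Use (12) with $k=1$, a uniform index $J$, and uniform $x\in\{0,1\}^m$. Let $C_0,\dots,C_m$ be independent uniform strings in $\{0,1\}^N$.

In a reference table, bus $j\le m$ has inputs and labels $C_j$, and bus $n$ has labels $C_0$. Replacing $C_J$ by $C_0$ gives a correctly distributed dataset for network $J$. The two tables differ only in column $J$.

The prediction may be assumed to lie in $[0,1]$, so the loss is at most one. On the reference table, the prediction is independent of $J$. Its MSE against $x_J$ is therefore at least $\frac14(1-1/m)\ge1/5$.

With $T$ classical queries, column $J$ is read with probability at most $T/m$. With $T$ quantum queries, the hybrid argument [24] bounds the distance between the two final states by

$$2\sum_{s=1}^T\sqrt{q_{s,J}},$$

where $q_{s,J}$ is the weight of query $s$ on column $J$ in the reference run. Since $\sum_Jq_{s,J}\le1$, this distance averages to at most $2T/\sqrt m$.

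The MSE on the true table is thus at least $1/5-T/m$ classically, and at least $1/5-2T/\sqrt m$ quantumly. The claimed bounds follow. ∎

## VI. Discussion

The results separate two possible sources of benefit. The data efficiency comes from the architecture. The procedures $U_i$ and $F_j$ can also be run classically, and Theorem 2 shows that quantum processing of classical data cannot improve the worst-case rate in the stated regimes.

The benefit that is specifically quantum lies in access to the data. Theorem 3 assumes a fault-tolerant computer with quantum memory, does not count the cost of building the table, and concerns one bus. It is therefore consistent with [6], [7]. Its dependence on $\varepsilon$ is not claimed to be optimal.

The analysis has further limits. PV buses and loadings beyond (2) are not covered, and the constants grow as $\xi$ approaches $1/4$. When $\nu^2>L/N$ and $N$ is comparable to or larger than $n$, Theorem 1 still holds but is not shown to be optimal. All bounds are worst-case statements, and no numerical comparison with [1]–[3] on particular test systems is made.

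## VII. Conclusion

This paper gives a hybrid quantum-classical network for PF analysis with proved guarantees on generalization, robustness, dataset size, training error and training stability, for networks of any size under condition (2). Its error is minimax optimal for small label noise, and for every noise level when the dataset is polynomially smaller than the network. It needs $O(\log n)$ data points where rotation-invariant learners need $\Omega(n)$. With quantum access to the data, the cost of predicting one bus voltage falls from $\tilde\Theta(n)$ to $\tilde\Theta(\sqrt n)$ queries.

## References

[1] Z. Kaseb, M. Möller, G. Tosti Balducci, P. Palensky and P. P. Vergara, "Quantum neural networks for power flow analysis," arXiv:2311.06293.

[2] Z. Zhu, S. Zhu and S. Bu, "Bayesian quantum neural network for renewable-rich power flow with training efficiency and generalization capability improvements," arXiv:2410.22062.

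[3] T. V. Le, M. O. Rahman and V. Kekatos, "Learning AC power flow solutions using a data-dependent variational quantum circuit," arXiv:2509.03495.

[4] T. Li, L. Werner and S. H. Low, "Learning graphs from linear measurements: Fundamental trade-offs and applications," arXiv:1909.05487.

[5] N. Rin, I. Shames, I. Petersen and E. Ratnam, "Data requirements for electric grid topology and admittance estimation," arXiv:2605.00404.

[6] C. Khanpour and S. Talkington, "Proving the limits of quantum power flow," arXiv:2607.19263.

[7] P. Pareek, A. Jayakumar, C. Coffrin and S. Misra, "Conditions for quantum advantage in AC power flow," arXiv:2608.06711.

[8] J. Kivinen and M. K. Warmuth, "Exponentiated gradient versus gradient descent for linear predictors," *Inf. Comput.*, 1997.

[9] A. Klivans and R. Meka, "Learning graphical models using multiplicative weights," arXiv:1706.06274.

[10] L. Ljung and T. Söderström, *Theory and Practice of Recursive Identification*. MIT Press, 1983.

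[11] S. Wu Fung et al., "JFB: Jacobian-free backpropagation for implicit networks," arXiv:2103.12803.

[12] L. El Ghaoui, F. Gu, B. Travacca, A. Askari and A. Y. Tsai, "Implicit deep learning," arXiv:1908.06315.

[13] H. P. McKean, "Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov," *Commun. Pure Appl. Math.*, 1975.

[14] A. B. Tsybakov, "Optimal rates of aggregation," *Proc. COLT*, 2003.

[15] M. Chen, C. Gao and Z. Ren, "Robust covariance and scatter matrix estimation under Huber's contamination model," *Ann. Statist.*, 2018.

[16] A. Y. Ng, "Feature selection, L1 vs. L2 regularization, and rotational invariance," *Proc. ICML*, 2004.

[17] M. K. Warmuth and S. V. N. Vishwanathan, "Leaving the span," *Proc. COLT*, 2005.

[18] P. Rebentrost et al., "Quantum algorithms for hedging and the learning of Ising models," arXiv:2002.06003.

[19] Y. Chen and R. de Wolf, "Quantum algorithms and lower bounds for linear regression with norm constraints," arXiv:2110.13086.

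[20] C. Wang, A. Bernstein, J.-Y. Le Boudec and M. Paolone, "Explicit conditions on existence and uniqueness of load-flow solutions in distribution networks," *IEEE Trans. Smart Grid*, 2018.

[21] A. Y. Tsai, J. Decugis, L. El Ghaoui and A. Atamtürk, "State-driven implicit modeling for sparsity and robustness in neural networks," preprint, 2022.

[22] C. Dürr and P. Høyer, "A quantum algorithm for finding the minimum," arXiv:quant-ph/9607014.

[23] G. Brassard, P. Høyer, M. Mosca and A. Tapp, "Quantum amplitude amplification and estimation," *Contemp. Math.*, vol. 305, 2002.

[24] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, "Strengths and weaknesses of quantum computing," *SIAM J. Comput.*, 1997.
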